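# Short proofs of two recurrence classifications for random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thesis of C. H. Lo classifies Markov chains on a half strip with generalized Lamperti drift as transient, null recurrent or positive recurrent. We give a short proof of this theorem, boundary cases included, from one drift estimate and one maximal inequality. No embedded chain, coupling or theory of passage-time moments is needed. We also show by example that the boundary statement fails when the effective variance is zero. The second half of the thesis concerns the centre of mass of a random walk. We reduce its local limit theorem to dominated convergence, and prove diffusive escape in dimensions $d\ge2$ without the lattice assumption.

## 1 Introduction

A process near the border between recurrence and transience is governed by a balance between drift and fluctuation. Lo's thesis [12], based on joint work with Wade [13, 14], studies this balance in two independent models. We take its main theorem to be the half-strip classification [12, Theorem 3.2.2], which we prove in Part I. Part II treats the principal results on the second model [12, Theorems 7.2.1, 7.3.1 and 7.4.1].

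Each part reviews earlier work, sets out the assumptions, states the results and then proves them. No lemma of [12, 13, 14] is assumed. The supplementary results of the thesis on passage-time moments and stable increments are not treated. Throughout, $c$ and $C$ are positive constants that may change from line to line.

# Part I: Walks on a half strip

## 2 Notation and preliminaries

### 2.1 Literature review

Lamperti [10, 11] classified processes on $\mathbb R_+$ with drift of order $1/x$; modern accounts are [3, 15]. Georgiou and Wade [6] extended his theory to the half strip, using a chain embedded on one line, a coupling, and excursion estimates. Lo and Wade [12, 13] allowed the lines to have non-zero limiting drifts, which they removed by shifting the lines.

The proof in [12] estimates a Lyapunov function through six lemmas. It excludes positive recurrence by applying a theorem of Aspandiiarov, Iasnogorodski and Menshikov [1] to a root of that function, which needs further estimates. For the boundary cases it relies on [6]. The later extension to compact sets of lines [2] does not cover the boundary cases, and anticipates that finer Lyapunov functions would be needed.

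We keep two ideas of Lo and Wade: the shift of the lines, and test functions of the form $y^\nu+b_iy^{\nu-2}$. The simplification has three sources.

* One pointwise Taylor bound replaces the six lemmas.
* We choose the $b_i$ to solve an equation rather than an inequality. The leading drift is then known exactly, so each boundary case follows by combining two test functions. Such lower-order perturbations are familiar in one dimension [3, 15].
* A last-exit bound allows positive recurrence to be excluded by optional stopping, as for simple random walk. Last-exit decompositions are used for negative drifts by Pemantle and Rosenthal [16], and related non-ergodicity criteria appear in [17].

### 2.2 Assumptions of the model

Let $S$ be a finite set, and let $\Sigma\subset\mathbb R_+\times S$ be locally finite: only finitely many of its points $(x,i)$ have $x$ below any given level.

**(A)** $\xi_n=(X_n,\eta_n)$ is an irreducible, time-homogeneous Markov chain on $\Sigma$, and each line $\{x:(x,i)\in\Sigma\}$ is unbounded.

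**(B$_p$)** $\sup_{(x,i)\in\Sigma}\mathbb E_{x,i}|X_1-x|^p<\infty$.

The remaining assumptions concern the limit $x\to\infty$.

**(Q$_{\rm G}$)** $q_{ij}(x):=\mathbb P_{x,i}(\eta_1=j)=q_{ij}+\gamma_{ij}/x+o(1/x)$, where $Q=(q_{ij})$ is an irreducible stochastic matrix with stationary distribution $\pi$.

**(D$_{\rm G}$)** There are constants $d_i,e_i,t_i^2,d_{ij}$ with $\sum_i\pi_id_i=0$ such that
$$\begin{aligned}
\mu_i(x)&:=\mathbb E_{x,i}[X_1-x]=d_i+e_i/x+o(1/x),\\
\sigma_i^2(x)&:=\mathbb E_{x,i}[(X_1-x)^2]=t_i^2+o(1),\\
\mu_{ij}(x)&:=\mathbb E_{x,i}[(X_1-x)\mathbf 1\{\eta_1=j\}]=d_{ij}+o(1).
\end{aligned}$$

For the boundary cases we use the conditions (Q$_{\rm G}^+$) and (D$_{\rm G}^+$) of [12], combined as follows.

**(+)** For some $\delta>0$, each of the four error terms above is smaller by a factor $x^{-\delta}$.

Summing over $j$ gives $\sum_j\gamma_{ij}=0$ and $\sum_jd_{ij}=d_i$.

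By irreducibility, the kernel of $Q-I$ consists of the constant vectors. Its range therefore has codimension one and, being orthogonal to $\pi$, equals $\pi^\perp$. So for every $w\in\mathbb R^S$ the Poisson equation
$$w_i+\sum_j(b_j-b_i)q_{ij}=\sum_k\pi_kw_k\qquad(i\in S)\tag{2.1}$$
has a solution $b$, unique up to an additive constant.

## 3 Main result

Use (2.1) to choose $(a_i)$ with
$$d_i+\sum_j(a_j-a_i)q_{ij}=0\qquad(i\in S),\tag{3.1}$$
and set
$$U:=\sum_i\pi_i\Big(2e_i+2\sum_ja_j\gamma_{ij}\Big),\qquad V:=\sum_i\pi_i\Big(t_i^2+2\sum_ja_jd_{ij}\Big).$$
Adding a constant to all the $a_i$ changes neither quantity. We shall see that $V\ge0$.

**Theorem 3.1.** *Assume (A), (Q$_{\rm G}$), (D$_{\rm G}$), and (B$_p$) for some $p>2$. Then $\xi_n$ is*

* *transient if $U>V$;*
* *null recurrent if $|U|<V$;*
* *positive recurrent if $U<-V$.*

*If (+) also holds and $|U|=V>0$, then $\xi_n$ is null recurrent.*

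**Remark 3.2.** In [12, 13] the last assertion is stated without $V>0$, assuming only that some $t_i^2$ is non-zero. That version is false when $U=V=0$, as Section 5 shows. Every other case of the original statement is contained in Theorem 3.1.

Intuitively, $X_n+a_{\eta_n}$ resembles a diffusion with drift $U/(2y)$ and variance $V$. Lemma 4.2 makes this precise for power functions.

## 4 Proofs and technical details

### 4.1 Semimartingale criteria

Write $LF(z):=\mathbb E_zF(\xi_1)-F(z)$. We use two classical criteria of Foster [5]; see [15, §§2.5–2.6]. Suppose that $F$ is bounded below, $LF$ is finite everywhere, and $A\subset\Sigma$ is finite and non-empty.

**(R)** If $F\to\infty$ and $LF\le0$ outside $A$, the chain is recurrent.

**(P)** If $LF\le-c<0$ outside $A$, the chain is positive recurrent.

In the opposite direction we use optional stopping.

**Lemma 4.1.** *Let $\tau$ be the hitting time of $A$. Suppose that $LF\ge0$ outside $A$ and $F(z)>\max_AF$. Then either $\mathbb P_z(\tau=\infty)>0$ or $\mathbb E_z\max_{n\le\tau}|F(\xi_n)|=\infty$.*

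*Proof.* Otherwise dominated convergence applies to the submartingale $F(\xi_{n\wedge\tau})$, and gives $F(z)\le\mathbb E_zF(\xi_\tau)\le\max_AF$. ∎

### 4.2 The Lyapunov function estimate

We may assume that $2<p\le3$ and that all $a_i\ge1$. Put $\kappa:=(p-2)/2$, and under (+) decrease $\delta$ so that $\delta\le\kappa$. The symbol $\rho$ stands for any error term that is $o(1)$ as $x\to\infty$, and is $O(x^{-\delta})$ when (+) holds.

Set $Y_n:=X_n+a_{\eta_n}\ge1$. For the chain started at $(x,i)$, write $y:=x+a_i$ and $\Delta:=Y_1-y$. Then $\mathbb E_{x,i}|\Delta|^p\le C$, and
$$\begin{aligned}
\mathbb E_{x,i}\Delta&=\mu_i(x)+\sum_j(a_j-a_i)q_{ij}(x),\\
\mathbb E_{x,i}\Delta^2&=\sigma_i^2(x)+2\sum_j(a_j-a_i)\mu_{ij}(x)+\sum_j(a_j-a_i)^2q_{ij}(x).
\end{aligned}$$
Insert the asymptotics, and use (3.1) and $(a_j-a_i)^2=a_j^2-a_i^2-2a_i(a_j-a_i)$. This gives
$$2y\,\mathbb E_{x,i}\Delta=u_i+\rho,\qquad\mathbb E_{x,i}\Delta^2=v_i+\rho,\tag{4.1}$$
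where
$$u_i=2e_i+2\sum_ja_j\gamma_{ij},\qquad v_i=t_i^2+2\sum_ja_jd_{ij}+\sum_j(a_j^2-a_i^2)q_{ij}.$$
Thus $\sum_i\pi_iu_i=U$ and, by stationarity of $\pi$, $\sum_i\pi_iv_i=V$. Each $v_i$ is a limit of second moments, so $V\ge0$.

For $\nu\in(-\kappa,2]$, let $b=b(\nu)$ solve (2.1) with $w_i=u_i+(\nu-1)v_i$, normalized so that all $b_i\le0$. Define
$$F_\nu(x,i):=2\int_1^ys^{\nu-1}\,ds+b_iy^{\nu-2}.$$
Since $\nu+\kappa>0$ and $y\ge1$, we have $|F_\nu|\le Cy^{\nu+\kappa}$.

**Lemma 4.2.** *For each $\nu\in(-\kappa,2]$,*
$$LF_\nu(x,i)=y^{\nu-2}\big(U+(\nu-1)V+\rho\big).$$

*Proof.* Define $R$ by
$$F_\nu(\xi_1)-F_\nu(x,i)=y^{\nu-2}\big(2y\Delta+(\nu-1)\Delta^2+b_{\eta_1}-b_i\big)+R.\tag{4.2}$$
We claim that
$$|R|\le Cy^{\nu+\kappa-p}(1+|\Delta|^p).\tag{4.3}$$

If $|\Delta|\le y/2$, Taylor's formula gives $|R|\le Cy^{\nu-3}(|\Delta|^3+|\Delta|)$. This implies (4.3), because $|\Delta|^3\le y^{3-p}|\Delta|^p$ and $p\le3$.

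If $r:=|\Delta|/y>1/2$, then $y$ and $Y_1$ are at most $3ry$. The left side of (4.2) is therefore at most $C(ry)^{\nu+\kappa}$ in modulus, and the explicit terms on the right are at most $Cy^\nu r^2$. Both bounds are at most $Cy^{\nu+\kappa}r^p$, since $\nu+\kappa\le p$. This proves (4.3).

Hence $\mathbb E_{x,i}|R|\le Cy^{\nu-2-\kappa}$. By (4.1) and (Q$_{\rm G}$), the bracket in (4.2) has mean
$$u_i+(\nu-1)v_i+\sum_j(b_j-b_i)q_{ij}+\rho,$$
which is $U+(\nu-1)V+\rho$ by the choice of $b$. ∎

### 4.3 A maximal inequality

The next lemma says that the chain cannot travel much further than $\sqrt\tau$ by time $\tau$.

**Lemma 4.3.** *If $\tau$ is a stopping time with $\mathbb E_z\tau<\infty$, then $\mathbb E_z\max_{n\le\tau}Y_n^2<\infty$.*

*Proof.* Let $m_l:=\mathbb E[Y_{l+1}-Y_l\mid\xi_l]$. By (4.1) and local finiteness, $|m_l|\le C/Y_l\le C$. The martingale $M_n:=Y_n-Y_0-\sum_{l<n}m_l$ has bounded conditional variances, so $\mathbb E_zM_{n\wedge\tau}^2\le C\,\mathbb E_z\tau$. By Doob's inequality, $M^*:=\max_{n\le\tau}|M_n|$ is square-integrable.

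Given $n\le\tau$, let $k$ be the last time in $[0,n]$ with $Y_k\le Y_0+\sqrt\tau$. For $k<l<n$ we have $|m_l|\le C/\sqrt\tau$, so
$$Y_n=Y_k+(M_n-M_k)+\sum_{l=k}^{n-1}m_l\le Y_0+\sqrt\tau+2M^*+C+C\sqrt\tau.$$
The right side is square-integrable and does not depend on $n$. ∎

### 4.4 Proof of the classification

*Proof of Theorem 3.1.* By local finiteness, an inequality that holds for large $x$ holds outside a finite set $A$. In the boundary cases we assume (+) and put $\varepsilon:=\delta/2$, so that $\rho=o(y^{-\varepsilon})$. All drifts below are read off from Lemma 4.2.

*Step 1: transience when $U>V$.* Choose $\nu\in(-\kappa,0)$ with $U+(\nu-1)V>0$. Then $LF_\nu>0$ outside some $A$. The function $F_\nu$ is bounded, is strictly less than $2/|\nu|$, and tends to $2/|\nu|$. So some $z$ has $F_\nu(z)>\max_AF_\nu$. By Lemma 4.1, the chain started at $z$ avoids $A$ with positive probability, and is therefore transient.

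*Step 2: recurrence when $U<V$ or $U=V>0$.* If $U<V$, take $F=F_0$, so that $LF=y^{-2}(U-V+\rho)$. If $U=V>0$, take $F=F_0+F_{-\varepsilon}$, so that
$$LF=y^{-2}\rho+y^{-2-\varepsilon}(-\varepsilon V+\rho).$$
In both cases $F\sim2\log y$ and $LF<0$ for large $x$, so (R) applies.

*Step 3: positive recurrence when $U<-V$.* Here $F_2=y^2-1+b_i$ and $LF_2\to U+V<0$, so (P) applies.

*Step 4: no positive recurrence when $U>-V$ or $U=-V<0$.* If $U>-V$, take $F=F_2$, so that $LF=U+V+\rho$. If $U=-V<0$, take $F=F_2-F_{2-\varepsilon}$, so that
$$LF=\rho+y^{-\varepsilon}(\varepsilon V+\rho).$$
In both cases $F\sim y^2$ and $LF>0$ outside some $A$. Choose $z$ with $F(z)>\max_AF$. If the chain were positive recurrent, the hitting time $\tau$ of $A$ would satisfy $\mathbb E_z\tau<\infty$. Lemma 4.3 would then make $\max_{n\le\tau}|F(\xi_n)|$ integrable, contradicting Lemma 4.1.

Steps 2 and 4 together give both assertions of null recurrence. ∎

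## 5 An example with zero effective variance

Fix $\alpha,\beta\in(0,\frac12)$. Let $\zeta_n$ be the chain on $\mathbb Z_+$ that moves from $k$ to $k+1$ with probability $\alpha(k+1)^{-2}$, moves to $k-1$ with probability $\beta(k+1)^{-2}$ if $k\ge1$, and otherwise stays at $k$. Let the $\eta_n$ be i.i.d. uniform on $\{0,1\}$, independent of $\zeta$, and put $X_n:=\zeta_n+\eta_n$.

All our assumptions hold, including (+) with $\delta=\frac12$, and
$$q_{ij}=\tfrac12,\qquad\gamma_{ij}=e_i=0,\qquad d_i=\tfrac12-i,\qquad d_{ij}=\tfrac12(j-i),\qquad t_i^2=\tfrac12.$$
Equation (3.1) is solved by $a_i=-i$, which gives $U=V=0$.

If $\alpha>\beta$, the jump chain of $\zeta$ is a walk biased to the right, so $\xi_n$ is transient. If $\alpha<\beta$, then $\zeta$ has the summable reversible measure $(k+1)^2(\alpha/\beta)^k$, so $\xi_n$ is positive recurrent. Thus no classification is possible from these data when $U=V=0$.

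# Part II: The centre of mass

## 6 Notation and preliminaries

### 6.1 Literature review

Grill [7] answered a question of Erdős by showing that the centre of mass of simple symmetric random walk is recurrent only in one dimension. Lo and Wade [12, 14] extended this to lattice walks with zero mean and finite variance, through a local limit theorem. Their proof of that theorem divides the Fourier domain into four regions, the last of which needs a geometric counting argument.

We replace the four regions by one bound. It uses the triangle inequality for the distance to a lattice, a device familiar from Halász's work on concentration functions [8]. For transience, Esseen's smoothing inequality [4] makes the local theorem unnecessary. As in [12, 14], transience also rests on the slow motion of the centre of mass, and recurrence on a zero–one law.

### 6.2 Assumptions

The notation is independent of Part I. Let $Z,Z_1,Z_2,\dots$ be i.i.d. in $\mathbb R^d$ with finite mean $\mu$. Set $S_n:=\sum_{j\le n}Z_j$ and $G_n:=n^{-1}\sum_{j\le n}S_j$. We write $\|\cdot\|$ for the maximum norm; the choice of norm does not affect the results.

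**(M)** $\mathbb E\|Z\|^2<\infty$, and the covariance matrix $M$ of $Z$ is positive definite.

**(L)** The smallest closed subgroup of $\mathbb R^d$ with a translate that carries $Z$ is $H\mathbb Z^d$, where $h:=|\det H|>0$. We denote that translate by $b+H\mathbb Z^d$.

Define
$$W_n:=n^{-1/2}\Big(G_n-\frac{n+1}2\mu\Big)=n^{-3/2}\sum_{j=1}^n(n+1-j)(Z_j-\mu).$$
Under (L), $W_n$ takes values in $\mathcal L_n:=n^{-3/2}\big(\frac12n(n+1)(b-\mu)+H\mathbb Z^d\big)$.

## 7 Main results

**Theorem 7.1.** *Assume (L) and (M), and let $g$ be the density of $\mathcal N(0,M/3)$. Then*
$$\lim_{n\to\infty}\ \sup_{w\in\mathcal L_n}\big|h^{-1}n^{3d/2}\,\mathbb P(W_n=w)-g(w)\big|=0.$$

**Theorem 7.2.** *Let $\mu=0$.*

*(a) If $d\ge2$ and (M) holds, then $\log\|G_n\|/\log n\to\frac12$ a.s.*

*(b) Let $d=1$, and suppose that either (M) holds or $Z$ is symmetric and not a.s. zero. Then, a.s., $\limsup G_n=+\infty$, $\liminf G_n=-\infty$, and $\liminf|G_n-x|=0$ for every $x\in\mathbb R$.*

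In [12, 14], part (a) is proved under the additional assumption (L).

## 8 Proofs and technical details

### 8.1 Characteristic functions

Let $\varphi$ and $\Phi_n$ be the characteristic functions of $Z-\mu$ and $W_n$. Under (M), $\log\varphi(t)=-\frac12t^\top Mt+o(\|t\|^2)$. Since $\sum_{j\le n}j^2\sim n^3/3$,
$$\Phi_n(t)=\prod_{j=1}^n\varphi(n^{-3/2}jt)\longrightarrow e^{-t^\top Mt/6}\qquad(t\in\mathbb R^d).\tag{8.1}$$

Whenever no affine hyperplane carries $Z$, as is the case in both theorems,
$$|\varphi(t)|\le e^{-c\|t\|^2}\qquad\text{for all small }t.\tag{8.2}$$
To see this, put $D:=Z_1-Z_2$, and choose $K$ so that the form $\mathbb E[(t\cdot D)^2;\|D\|\le K]$ is positive definite. For $\|t\|\le1/(dK)$, the quantity $1-|\varphi(t)|^2=\mathbb E[1-\cos(t\cdot D)]$ is at least one third of this form.

### 8.2 The local limit theorem

*Proof of Theorem 7.1.* Replacing $Z$ by $H^{-1}(Z-b)$ replaces $W_n$ by $H^{-1}W_n$, and $g(w)$ by $hg(Hw)$. So we may take $H=I$ and $b=0$.

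Let $\langle\theta\rangle$ be the distance from $\theta$ to $2\pi\mathbb Z^d$. If $|\varphi(\theta)|=1$, then a translate of the subgroup $\{x:\theta\cdot x\in2\pi\mathbb Z\}$ carries $Z$, so (L) forces $\theta\in2\pi\mathbb Z^d$. By (8.2), compactness and periodicity,
$$|\varphi(\theta)|\le e^{-c\langle\theta\rangle^2}\qquad(\theta\in\mathbb R^d).$$

Let $n\ge2$ and $0<\|\theta\|\le\pi$, and put $k:=\lfloor\min(n/2,\pi/\|\theta\|)\rfloor\ge1$. Then $\langle k\theta\rangle=k\|\theta\|\ge\frac14\min(n\|\theta\|,1)$. Since $\langle j\theta\rangle+\langle(j+k)\theta\rangle\ge\langle k\theta\rangle$,
$$\sum_{j=1}^n\langle j\theta\rangle^2\ge\frac12\sum_{j=1}^{n-k}\big(\langle j\theta\rangle^2+\langle(j+k)\theta\rangle^2\big)\ge\frac n8\langle k\theta\rangle^2\ge c\min(n^3\|\theta\|^2,n).$$
Take $\theta=n^{-3/2}t$, with $t$ in the cube $B_n:=\{\|t\|\le\pi n^{3/2}\}$. There $n\ge(\|t\|/\pi)^{2/3}$, so
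$$|\Phi_n(t)|\le\exp\big(-c\min(\|t\|^2,\|t\|^{2/3})\big)\qquad(t\in B_n).$$
This bound is integrable and does not depend on $n$. Fourier inversion gives, for every $w\in\mathcal L_n$,
$$\big|n^{3d/2}\mathbb P(W_n=w)-g(w)\big|\le(2\pi)^{-d}\int_{\mathbb R^d}\big|\Phi_n(t)\mathbf 1_{B_n}(t)-e^{-t^\top Mt/6}\big|\,dt.$$
The right side tends to zero by (8.1) and dominated convergence. ∎

### 8.3 Recurrence and transience

*Proof of Theorem 7.2.* The non-negative function $\prod_l(\sin x_l/x_l)^2$ is bounded away from zero on $\{\|x\|\le1\}$. It is the Fourier transform of a bounded function supported on $[-2,2]^d$. Evaluating it at $G_n/r$ and using (8.2), we find that for all $n$ and all $r\ge r_0$, where $r_0$ is a constant,
$$\mathbb P(\|G_n\|\le r)\le Cr^d\int_{\|t\|\le2/r}\prod_{j=1}^n|\varphi(jt/n)|\,dt\le Cr^d\int_{\mathbb R^d}e^{-cn\|t\|^2}dt\le C\Big(\frac r{\sqrt n}\Big)^d.\tag{8.3}$$
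We also use the identity
$$G_{n+1}-G_n=\frac{S_{n+1}-G_n}{n+1}.\tag{8.4}$$

(a) By the law of the iterated logarithm, a.s., $S_n$ and $G_n$ are $O(n^{1/2+\varepsilon})$ for every $\varepsilon>0$. This gives the upper bound, and shows that the steps (8.4) are $O(n^{\varepsilon-1/2})$.

For the lower bound, fix $\gamma\in(0,\frac12)$ and choose $s$ with $2\gamma<s<\gamma+\frac12$. Consider
$$T:=\sum_{m\ge1}m^{-s}\,\mathbf 1\{\|G_m\|\le2m^\gamma\}.$$
By (8.3) and $d\ge2$, the $m$th term has mean $O(m^{2\gamma-s-1})$, so $T<\infty$ a.s.

Take $\varepsilon<\gamma+\frac12-s$. If $n$ is large and $\|G_n\|\le n^\gamma$, then for $n\le m\le n+n^s$,
$$\|G_m\|\le n^\gamma+O(n^{s+\varepsilon-1/2})\le2m^\gamma.$$
These indices contribute at least $n^s(2n)^{-s}\ge\frac12$ to the tail of $T$. Hence only finitely many such $n$ exist. Letting $\gamma\uparrow\frac12$ proves (a).

(b) For each fixed $r$ we have $\mathbb P(G_n>r)\to\frac12$. This follows from (8.1) under (M), and from (8.3) in the symmetric case. Hence $\mathbb P(\limsup G_n=+\infty)\ge\frac12$. Changing finitely many $Z_j$ changes $(G_n)$ by a bounded sequence, so this is a tail event, and it has probability one by Kolmogorov's zero–one law. Likewise $\liminf G_n=-\infty$ a.s.

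By the strong law of large numbers, the steps (8.4) tend to zero. Since $G_n$ crosses every level infinitely often, it comes arbitrarily close to every level infinitely often. ∎

## References

1. S. Aspandiiarov, R. Iasnogorodski and M. Menshikov, Passage-time moments for nonnegative stochastic processes and an application to reflected random walks in a quadrant, *Ann. Probab.* 24 (1996).
2. C. da Costa, M. V. Menshikov and A. R. Wade, Stochastic billiards with Markovian reflections in generalized parabolic domains, arXiv:2107.13976.
3. D. Denisov, D. Korshunov and V. Wachtel, *Markov Chains with Asymptotically Zero Drift: Lamperti's Problem*, Cambridge University Press, 2025.
4. C.-G. Esseen, On the Kolmogorov–Rogozin inequality for the concentration function, *Z. Wahrsch. Verw. Gebiete* 5 (1966).
5. F. G. Foster, On the stochastic matrices associated with certain queuing processes, *Ann. Math. Statist.* 24 (1953).
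6. N. Georgiou and A. R. Wade, Non-homogeneous random walks on a semi-infinite strip, *Stochastic Process. Appl.* 124 (2014); arXiv:1402.2558.
7. K. Grill, On the average of a random walk, *Statist. Probab. Lett.* 6 (1988).
8. G. Halász, Estimates for the concentration function of combinatorial number theory and probability, *Period. Math. Hungar.* 8 (1977).
9. O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002 (for the textbook limit theorems and martingale inequalities used above).
10. J. Lamperti, Criteria for the recurrence or transience of stochastic process I, *J. Math. Anal. Appl.* 1 (1960).
11. J. Lamperti, Criteria for stochastic processes II: passage-time moments, *J. Math. Anal. Appl.* 7 (1963).
12. C. H. Lo, *On some random walk problems*, PhD thesis, Durham University, 2017; arXiv:1802.06623.
13. C. H. Lo and A. R. Wade, Non-homogeneous random walks on a half strip with generalized Lamperti drifts, *Markov Process. Related Fields* 23 (2017), 125–146.
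14. C. H. Lo and A. R. Wade, On the centre of mass of a random walk, *Stochastic Process. Appl.* 129 (2019), 4663–4686.
15. M. Menshikov, S. Popov and A. Wade, *Non-homogeneous Random Walks*, Cambridge University Press, 2017.
16. R. Pemantle and J. S. Rosenthal, Moment conditions for a sequence with negative drift to be uniformly bounded in $L^r$, *Stochastic Process. Appl.* 82 (1999).
17. L. I. Sennott, P. A. Humblet and R. L. Tweedie, Mean drifts and the non-ergodicity of Markov chains, *Oper. Res.* 31 (1983).
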